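\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\eps}{\epsilon}
\newcommand{\tO}{\widetilde O}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Recover}{\textsc{Recover}}
\newcommand{\Estimate}{\textsc{Estimate}}
\newcommand{\Sample}{\textsc{Sample}}
\newcommand{\runin}[1]{\medskip\noindent\textbf{#1}}

\title{Spectral Sparsification with Two Rounds of\\ Bipartite Independent Set Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how much of an $n$-vertex graph can be learned from a few rounds of \emph{Bipartite Independent Set} (BIS) queries, which report only whether some edge joins two given vertex sets. Earlier work reached near-linear query complexity in two rounds for connectivity. We show that two rounds and $O(\eps^{-2}n\log^5 n)$ queries suffice to compute a $(1\pm\eps)$ \emph{spectral sparsifier}, and hence to approximate every cut and every effective resistance. The number of rounds is optimal, and the number of queries is optimal up to logarithmic factors.

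The algorithm rests on a structural theorem. From any simple graph, however dense, one can delete $O(n\log n)$ edges so that every remaining edge $uv$ has effective resistance $O(\log n)/\min\{d(u),d(v)\}$ in what remains. This is a spectral form of the $k$-out sampling theorem of Holm et al.~(FOCS '19). It also shows that the non-adaptive query complexity of approximating all cuts, with constant relative error and additive error $\Delta<n/6$, is $\widetilde\Theta(n^2/\Delta)$.

Finally, we answer a question of Addanki, McGregor and Musco (ESA '22) by separating BIS queries from general OR queries in terms of adaptivity. Given the minimum degree, two rounds of $\tO(n)$ OR queries determine the exact edge connectivity, whereas the two-round BIS complexity is $\widetilde\Theta(n^{4/3})$.
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper concerns algorithms that approximate all cuts of an unknown simple, unweighted graph $G=(V,E)$ on $n$ vertices. The graph is visible only through the \emph{Bipartite Independent Set (BIS)} oracle of Beame et al.~\cite{BHR}. For disjoint sets $Z,U\subseteq V$, the oracle answers
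\[
\mathcal{BIS}(Z,U)=\begin{cases}\text{`empty'}&\text{if no edge of $G$ joins $Z$ to $U$,}\\ \text{`non-empty'}&\text{otherwise.}\end{cases}
\]
The stronger \emph{OR} oracle says whether an arbitrary set of vertex pairs contains an edge. An algorithm uses $r$ \emph{rounds} if it asks its queries in $r$ batches, each depending only on the answers to earlier batches. A one-round algorithm is \emph{non-adaptive}. Throughout, $\tO$ and $\widetilde\Theta$ hide powers of $\log n$.

Our goal is a $(1\pm\eps)$ \emph{spectral sparsifier} \cite{ST}: a sparse reweighted subgraph $H$ whose Laplacian satisfies $(1-\eps)L_G\preceq L_H\preceq(1+\eps)L_G$. From $H$ one can approximate, without further queries, the minimum, maximum and sparsest cuts, all $s$--$t$ cuts, all effective resistances, and solutions of Laplacian systems.

\runin{Counting Query Models.} When queries return counts, sparsification is well understood. Non-adaptive linear measurements give spanning forests and cut sparsifiers \cite{AGMa,AGMb}, and spectral sparsifiers \cite{KLM}, at near-linear cost. These sketches work by cancellation: adding the sketches of the vertices in a set removes the edges inside it. Sparsifiers have also been built from cut queries \cite{RSW}. Kenneth-Mordoch and Krauthgamer \cite{KK} study the number of rounds in that model, and give trade-offs with about $n^{1+1/r}$ queries in $O(r)$ rounds.

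\runin{Boolean Query Models.} BIS and OR queries allow no cancellation, and a single dense cluster can make almost every answer `non-empty'. Still, polylogarithmically many BIS queries estimate the number of edges \cite{BHR,DLM}, even non-adaptively \cite{AMM}. For cuts, the basic problem has been connectivity. Assadi, Chakrabarty and Khanna \cite{ACK} show that it needs nearly $n^2$ OR queries in one round, and only $\tO(n)$ in two. Addanki, McGregor and Musco \cite{AMM} give a two-round BIS algorithm with $n\log^8n\cdot(\log\log n)^{O(1)}$ queries.

\runin{The Role of Adaptivity.} Both two-round algorithms rely on the phenomenon behind a theorem of Holm, King, Thorup, Zamir and Zwick \cite{HKT}. If every vertex picks $k\ge c\log n$ random neighbors, then in expectation only $O(n/k)$ edges of $G$ join different components of the sample. Chen and Chen \cite{CC} recently proved this for every $k\ge2$. The components can be contracted, and the second round faces a sparse graph.

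Contraction forgets all cuts inside a component, so it cannot yield a sparsifier. The usual alternative is to sample edges uniformly, estimate resistances from the sample, and sample again \cite{CLM}. With OR queries, its standard analysis gives $\tO(n^{3/2})$ queries in two rounds, and needs about $\log n/\log\log n$ rounds to reach $\tO(n)$. We know of no earlier sparsification algorithm with $\tO(n)$ BIS or OR queries and a constant number of rounds. Addanki et al.~\cite{AMM} contrast these models with linear queries, where cut approximation needs no adaptivity. They also ask whether BIS and OR queries can be separated from each other in terms of adaptivity.

\subsection{Our Contributions}

Our main result is that the two rounds needed for connectivity suffice to approximate the whole Laplacian.

\begin{theorem}[Theorem~\ref{thm:main} restated]\label{thm:intro-main}
There is a two-round algorithm that makes $O(\eps^{-2}n\log^5n)$ BIS queries, runs in polynomial time, and with high probability returns a $(1\pm\eps)$ spectral sparsifier of $G$.
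\end{theorem}

One round would require $\Omega(n^2)$ queries (Lemma~\ref{lem:oneround-lb}). With any number of rounds, $\Omega(n/\eps^2)$ queries are needed for $\eps>n^{-1/2}$, since a sketch of all cuts needs that many bits \cite{ACKQ}. The sparsifier contains a spanning forest of $G$, so the theorem also improves the two-round bound for connectivity to $O(n\log^5n)$.

The proof is based on a fact about graphs. For an edge $e=uv$, write $d(e)=\min\{d(u),d(v)\}$, with degrees taken in $G$. The effective resistance of $e$ is always at least $1/d(e)$. We show that this bound is nearly attained once a few edges are removed.

\begin{theorem}[Theorem~\ref{thm:core} restated]\label{thm:intro-core}
Let $K\ge512\ln n$. Every simple graph $G$ has a subgraph $G'$, obtained by deleting $O(n\log^2n/K)$ edges, in which every edge $e$ has effective resistance at most $K/d(e)$.
\end{theorem}

Sampling $O(K\log n)$ random neighbors per vertex therefore gives a spectral approximation of $G'$. The theorem of Holm et al.\ gives the corresponding statement for connectivity alone. The number of deleted edges is optimal up to the factor $\log^2n$. Expander decompositions and the resistance decomposition of Alev et al.~\cite{AALO} also produce small resistances, but for comparable resistance bounds they delete an inverse polylogarithmic \emph{fraction} of the edges, which can be nearly $n^2$ edges. Lee \cite{Lee} uses sampling by degree to approximate the Laplacian with an additive error term.

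Theorem~\ref{thm:intro-core} also determines what can be done without adaptivity.

\begin{theorem}[Theorem~\ref{thm:oneround} restated]
For $1\le\Delta\le n$, a non-adaptive algorithm with $\tO(\eps^{-2}n^2/\Delta)$ BIS queries approximates all cuts of $G$ simultaneously, up to relative error $\eps$ and additive error $\Delta$. For $\Delta<n/6$, $\Omega(n^2/\Delta)$ queries are necessary.
\end{theorem}

For approximation, then, BIS queries match OR queries. For exact computation they do not. Let $\lambda$ be the edge connectivity of $G$ and $\delta$ its minimum degree. We give $\delta$ to the algorithm, because otherwise telling $K_n$ from $K_n$ minus an edge already takes $\Omega(n^2)$ OR queries.

\begin{theorem}[Theorem~\ref{thm:mincut} restated]\label{thm:intro-cut}
Given $\delta$, one can compute $\lambda$ with $\tO(n)$ OR queries in two rounds, or with $\tO(n)$ BIS queries in three rounds. The two-round BIS query complexity of this problem is $\widetilde\Theta(n^{4/3})$.
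\end{theorem}

The two $\tO(n)$ bounds follow quickly from \cite{GNT} and \cite{CC}. Our contribution is the tight two-round BIS bound, which gives a separation of the kind asked for in \cite{AMM}.

\section{Technical Overview}\label{sec:overview}

To simplify this section, suppose that $G$ is $d$-regular, and ignore logarithmic factors. By \cite{SS}, it suffices to sample each edge with a known probability that is at least its effective resistance divided by $\eps^2$.

\subsection{Spectral Sparsification}

\noindent\textbf{Few Clusters.} We first show that the vertices can be covered by $O(n/d)$ balls of radius $O(1/d)$ in the resistance metric. Take a set $P$ of vertices that are far from each other, and eliminate all other vertices from the electrical network. By Foster's theorem, the total degree of the resulting network on $P$ is small. On the other hand, in a simple graph the eliminated vertices can lower this total by at most one each. So $d|P|=O(n)$.

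\runin{Few Exceptional Edges.} Repeatedly delete an edge of resistance more than $K/d$, and call the deleted edges \emph{exceptional}. We track the log-determinant of the network induced on the ball centers. Each deletion lowers it by $\Omega(K/d)$. Log-determinant potentials of this kind are used in online row sampling \cite{CMP}. The gain here is that the matrix has dimension $O(n/d)$ rather than $n$, so there are only $\tO(n/K)$ deletions.

\runin{The First Round.} Sampling a few neighbors per vertex sparsifies $G'$, although the algorithm does not know $G'$. Resistances in the sample can be much too small, since a sampled bridge receives a large weight. But for a fixed pair of vertices this happens with probability at most $1/2$. The maximum over $O(\log n)$ samples is a metric that lies, up to constants, between the resistances of $G$ and those of $G'$. It certifies all but $\tO(n)$ edges as having low resistance.

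\runin{The Second Round.} With OR queries we could now list the uncertified edges by group testing. With BIS queries it is tempting to list them by repeating the edge sampler of \cite{AMM}, as that paper does for the contracted graph in its connectivity algorithm. However, a failed call of that sampler can return a non-edge, and the proof of Theorem~\ref{thm:intro-cut} shows that the uncertified edges cannot be listed with $\tO(n)$ queries. We do not use that sampler or the results derived from it.

Instead we use the clusters a second time. If a vertex $v$ has $h$ neighbors in a cluster $C$, then each of these $h$ edges has resistance $O(1/h)$, so $\tO(\eps^{-2})$ samples from them are enough. The first round bounds the number of distant vertices adjacent to $C$. We isolate each such vertex in a random set $Z$, and then sample its edges by querying $Z$ against subsets of $C$.

\subsection{Lower Bounds and Minimum Cut}

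Following \cite{ACK}, we hide a few edges between two cliques on a random bipartition. First-round queries do not find these edges. For Theorem~\ref{thm:intro-cut}, the hidden edges form two stars of size about $n^{2/3}$, and the question is whether their centers are adjacent. A second-round query can detect that edge only if it contains both centers and avoids both stars, which has probability $O(n^{-4/3})$. A similar two-center obstruction appears in non-adaptive graph learning \cite{AB}.

\section{Preliminaries}\label{sec:prelim}

We assume that $n$ is sufficiently large and $1/n\le\eps\le1/2$; for smaller $\eps$ one can query all pairs. \emph{With high probability} (w.h.p.) means with probability at least $1-n^{-c}$, for a constant $c$ that we may choose, so we take union bounds over polynomially many events without comment. Algorithms abort if they would exceed their query bound. We write $\Gamma(v)$ for the neighborhood of $v$, $\Gamma(Z)=\bigcup_{v\in Z}\Gamma(v)$, and $\partial S$ for the set of edges leaving $S$. A \emph{subset of rate $p$} contains each element independently with probability $p$. A \emph{scale} is a power of two in $[1,n)$. There are $\ell=\lceil\log_2n\rceil$ scales.

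For a weighted graph $F$, the Laplacian is given by $x^\top L_Fx=\sum_{uv}w_{uv}(x_u-x_v)^2$, and the effective resistance is
\[
R_F(u,v)=\sup\{(x_u-x_v)^2: x^\top L_Fx\le1\}\in[0,\infty].
\]
Thus $L_F\succeq\alpha L_{F'}$ implies $R_F\le R_{F'}/\alpha$. Let $b_{uv}=\mathbf 1_u-\mathbf 1_v$. We use the following standard facts; see \cite{LP}.

\begin{fact}\label{fact:elec}
$R_F$ satisfies the triangle inequality. If $F$ is connected, then:
\begin{enumerate}
\item $R_F(u,v)=b_{uv}^\top L_F^+b_{uv}$. If $F$ is unweighted, this is at most the distance from $u$ to $v$.
\item (Foster's theorem) $\sum_{uv}w_{uv}R_F(u,v)=|V(F)|-1$, where the sum is over edges.
\item Let $\emptyset\ne P\subseteq V(F)$. The Schur complement $S$ of $L_F$ onto $P$ is the Laplacian of a connected weighted graph on $P$ with the same effective resistances. For $u\in P$, let $f_u$ be the function that is $1$ at $u$, $0$ on $P\setminus\{u\}$, and harmonic outside $P$. Then $f_u\ge0$, $\sum_{u\in P}f_u\equiv1$, and $S_{uu}=(L_Ff_u)(u)$.
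\end{enumerate}
\end{fact}

\begin{lemma}[Resistance sampling \cite{SS,Tro}]\label{lem:ss}
There is a constant $c_0\ge1$ with the following property. Let $F$ be an unweighted graph on $V$ and $F_0$ a subgraph. Form $H$ by keeping each edge $e$ of $F_0$ independently with probability $p_e\ge\min\{1,c_0\eps^{-2}R_F(e)\ln n\}$ and giving it weight $1/p_e$. Then w.h.p.\ $-\eps L_F\preceq L_H-L_{F_0}\preceq\eps L_F$.
\end{lemma}

The usual statement has $F_0=F$. The form above follows by keeping the other edges of $F$ with probability $1$.

\begin{fact}[Chernoff bound]\label{fact:chernoff}
Let $X\sim\mathrm{Bin}(m,p)$ and $a>0$. If $p=1$, or $pa$ is at least a sufficiently large multiple of $\ln n$, then w.h.p.\ $|X/p-m|\le\frac12\max\{m,a\}$.
\end{fact}

We need three standard group testing procedures. Versions of them appear in \cite{ACK,AMM}.

\begin{lemma}\label{lem:prim}
Let $Z,U$ be disjoint, $Y=\Gamma(Z)\cap U$ and $h=|Y|$. The following procedures are non-adaptive.
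\begin{enumerate}
\item $\Recover(Z,U,s)$, for an integer $s\ge1$, queries $Z$ against $O(s\log n)$ subsets of $U$ and returns a superset of $Y$. If $h\le s$, then w.h.p.\ it returns exactly $Y$, and every $y\in Y$ is \emph{isolated}: some queried subset meets $Y$ only in $y$.
\item $\Estimate(Z,U)$ makes $O(\log^2n)$ queries. It returns $0$ if $h=0$. Otherwise it w.h.p.\ returns a scale $\tau$ with $h/4\le\tau\le h$.
\item $\Sample(Z,U,\kappa)$, for $\kappa\ge\ln n$, makes $O(\kappa\log^2n)$ queries. If $h>0$, it w.h.p.\ returns a number $p\ge\min\{1,\kappa/h\}$ and a subset of $Y$ of rate $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Query independent subsets of rate $1/(s+1)$, and return the elements that lie in no empty query. If $h\le s$, then for each $u\in U$ a given subset contains $u$ and misses $Y\setminus\{u\}$ with probability at least $1/(e(s+1))$. So w.h.p.\ every $u$ has such a subset.

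(2) One query tests whether $h=0$. For $i=0,\dots,\ell+1$, use $O(\log n)$ queries to estimate, within $\pm0.01$, the probability $(1-2^{-i})^h$ that a subset of rate $2^{-i}$ misses $Y$. This probability is at most $1/e$ if $2^i\le h$, and at least $1/2$ if $2^i\ge2h$. So the least $i$ whose estimate exceeds $0.43$ satisfies $h<2^i<4h$. Return $\max\{1,2^i/4\}$.

(3) For each scale $t$, draw $U_t\subseteq U$ of rate $\min\{1,\kappa/t\}$ and run $\Recover(Z,U_t,O(\kappa))$. In parallel, run \Estimate\ to obtain $\tau$, and use the result for $t=\tau$. The set $Y\cap U_\tau$ has expected size at most $4\kappa$, so it is recovered w.h.p.
\end{proof}

Statements about the distribution of a sample always refer to the underlying set $Y\cap U_\tau$, conditioned on a correct value of $\tau$. Since \Estimate\ uses its own random bits, this set has exactly the stated distribution. The algorithm's output equals it w.h.p.

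\section{Effective resistances in simple graphs}\label{sec:structure}

In this section we prove Theorem~\ref{thm:intro-core}. Section~\ref{sec:cover} covers the high-degree vertices by few balls, and Section~\ref{sec:peel} uses the cover to count exceptional edges.

\subsection{Covering the vertices of high degree}\label{sec:cover}

\begin{lemma}\label{lem:cover}
Let $F$ be a simple unweighted graph on $n$ vertices, and let $s>0$. There is a set $P$ of at most $2n/s$ vertices such that every vertex of degree at least $s$ is within effective resistance $4/s$ of a vertex of $P$.
\end{lemma}

\begin{proof}
Treating components separately, we may assume that $F$ is connected. Let $P$ be a maximal set of vertices of degree at least $s$ whose pairwise resistances exceed $4/s$. By maximality it has the covering property. Suppose $P\ne\emptyset$, and let $S$ be the Schur complement onto $P$, with edge weights $w_{uv}$. By Foster's theorem,
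\[
\tr S=2\sum_{uv}w_{uv}\le\frac s2\sum_{uv}w_{uv}R_F(u,v)\le\frac{s|P|}{2}.
\]
On the other hand, $S_{uu}=d_F(u)-\sum_{y\in\Gamma_F(u)}f_u(y)$. Since $F$ is simple, each $y$ occurs at most once in this sum. Hence
\[
\tr S\ge s|P|-\sum_{y\in V(F)}\sum_{u\in P}f_u(y)=s|P|-n.
\]
Together these give $|P|\le2n/s$.
\end{proof}

\subsection{Removing the exceptional edges}\label{sec:peel}

\begin{theorem}\label{thm:core}
Let $G$ be a simple graph and $K\ge512\ln n$. There are a subgraph $G'=(V,E')$ and sets $P_t\subseteq V$, one for each scale $t$, such that:
\begin{enumerate}
\item $R_{G'}(e)\le K/d(e)$ for every $e\in E'$.
\item $|E\setminus E'|\le256\,n\ell\ln n/K$.
\item Every $v$ with $d(v)\ge t$ has $R_{G'}(v,z)\le8/t$ for some $z\in P_t$, and $\sum_tt|P_t|\le8n\ell$.
\end{enumerate}
Here $d(\cdot)$ always refers to degrees in $G$.
\end{theorem}

Start from $J=G$. As long as the current graph $J$ has an edge $e$ with $R_J(e)>K/d(e)$, delete one such edge. Let $G'$ be the final graph and $r$ the number of deletions. Property 1 holds by construction.

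Let $d'$ denote degrees in $G'$, and let $W_t=\{v:d(v)\ge t,\ d'(v)<t/2\}$. Define $P_t$ as the union of $W_t$ and the set given by Lemma~\ref{lem:cover} for $G'$ and $s=t/2$. It has the covering property in item 3.

\begin{claim}\label{cl:netsize}
$\sum_tt|P_t|\le4n\ell+8r$.
\end{claim}

\begin{proof}
We have $t|P_t|\le4n+t|W_t|$. A vertex $v$ that lies in some $W_t$ has $d'(v)<d(v)/2$. Its contribution to $\sum_tt|W_t|$ is at most $\sum_{t\le d(v)}t\le2d(v)\le4(d(v)-d'(v))$. Finally, $\sum_v(d(v)-d'(v))=2r$.
\end{proof}

\begin{claim}\label{cl:scale}
For each scale $t$, the number $r_t$ of deleted edges with $t\le d(e)<2t$ is at most $32\,t|P_t|\ln n/K$.
\end{claim}

\begin{proof}
Let $P=P_t$, $U=V\setminus P$ and $M_J=L_J+n^{-2}I$. Write $M[U]$ for a principal submatrix, and let the empty matrix have determinant $1$. Define
\[
\Psi(J)=\ln\det M_J-\ln\det M_J[U]=-\ln\det\big(M_J^{-1}[P]\big).
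\]
The second equality is the Schur determinant formula. The eigenvalues of $M_J$ lie in $[n^{-2},n+n^{-2}]$. So all values of $\Psi$ lie in an interval of length $|P|\ln(n^3+1)\le4|P|\ln n$.

Consider the deletion of an edge $e=uv$ from $J$, and put $b=b_{uv}$. By the matrix determinant lemma, the two determinants in $\Psi$ are multiplied by $1-\alpha$ and $1-\beta$ respectively, where
\begin{align*}
\alpha&=b^\top M_J^{-1}b=\max\{(x_u-x_v)^2:x^\top M_Jx\le1\},\\
\beta&=\max\{(x_u-x_v)^2:x^\top M_Jx\le1,\ x|_P=0\}.
\end{align*}
We have $0\le\beta\le\alpha<1$, the last inequality because $M_{J-e}$ is positive definite. Therefore
\begin{equation}\label{eq:drop}
\Psi(J)-\Psi(J-e)=\ln\frac{1-\beta}{1-\alpha}\ge\alpha-\beta\ge0.
\end{equation}
In particular, no deletion increases $\Psi$. Now suppose that $t\le d(e)<2t$.

\emph{Lower bound on $\alpha$.} Every nonzero eigenvalue of $L_J$ is at least $n^{-2}$. Indeed, a unit vector that is supported on one component and sums to zero has two entries that differ by at least $n^{-1/2}$, and these vertices are at resistance at most $n$. Since $e$ is an edge of $J$, the vector $b$ lies in the range of $L_J$. Hence
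\[
\alpha\ge\tfrac12b^\top L_J^+b=\tfrac12R_J(e)>\frac{K}{4t}.
\]

\emph{Upper bound on $\beta$.} Let $x$ vanish on $P$ and satisfy $x^\top M_Jx\le1$. Since $G'\subseteq J$, we have $x^\top L_{G'}x\le1$. As $d(u)\ge t$, some $z\in P$ has $R_{G'}(u,z)\le8/t$, and so $x_u^2=(x_u-x_z)^2\le8/t$. The same holds for $v$. Thus $\beta\le32/t$.

Since $K\ge256$, \eqref{eq:drop} shows that this deletion lowers $\Psi$ by at least $K/(8t)$. So $r_tK/(8t)\le4|P|\ln n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
By the two claims and $K\ge512\ln n$,
\[
r=\sum_tr_t\le\frac{32\ln n}{K}(4n\ell+8r)\le\frac{128\,n\ell\ln n}{K}+\frac r2.
\]
This gives item 2, and in particular $r\le n\ell/2$. Claim~\ref{cl:netsize} then gives $\sum_tt|P_t|\le8n\ell$.
\end{proof}

To see that item 2 is nearly tight, join two cliques on $n/2$ vertices by a matching of $\lfloor n/(4K)\rfloor$ edges. In any subgraph, a matching edge has resistance at least $4K/n>K/d(e)$. So all of them must be deleted.

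\section{Non-adaptive algorithm for cut approximation}\label{sec:oneround}

We first estimate effective resistances in one round (Section~\ref{sec:metric}). We then derive the optimal non-adaptive trade-off for cuts (Section~\ref{sec:tradeoff}).

\subsection{Estimating effective resistances}\label{sec:metric}

For each vertex let $\tau(v)=\Estimate(\{v\},V\setminus\{v\})$. We condition on all these calls being correct and ignore isolated vertices, so $d(v)/4\le\tau(v)\le d(v)$. Order the vertices by increasing $\tau$, breaking ties by index. An edge \emph{belongs} to its earlier endpoint. For $e=uv$ put $\tau(e)=\min\{\tau(u),\tau(v)\}\le d(e)$.

For $\kappa\ge\ln n$, a \emph{$\kappa$-sample} of $G$ contains each edge $e$ independently with probability $p_e=\min\{1,\kappa/\tau(e)\}$ and with weight $1/p_e$. To draw one, run $\Sample(\{v\},V\setminus\{v\},\kappa)$ for each $v$, using $\tau(v)$ as its estimate, and keep the sampled edges that belong to $v$. This takes $O(n\kappa\log^2n)$ queries. They are asked in the same round as the queries for $\tau$, because \Sample\ prepares all scales in advance. Given $\tau$, different $\kappa$-samples are independent.

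\begin{algorithm}[!ht]
\caption{\textsc{Estimate-Resistances}: A metric that bounds effective resistances}\label{alg:metric}
\begin{algorithmic}[1]
\Statex \textbf{Input:} A parameter $K\ge512\ln n$.
\Statex \textbf{Output:} Degree estimates $\tau$ and a metric $\rho:V\times V\to[0,\infty]$.
\State Compute $\tau(v)$ for all $v$.
\State Draw $O(\log n)$ independent $\kappa$-samples $H_1,H_2,\dots$, where $\kappa=4c_0K\ln n$.
\State \Return $\tau$ and $\rho(u,v)=\max_iR_{H_i}(u,v)$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:metric}
Algorithm~\ref{alg:metric} makes $O(nK\log^4n)$ non-adaptive queries. Let $G'$ be the graph of Theorem~\ref{thm:core}. Then $\rho$ is a metric, and w.h.p.
\[
\tfrac12R_G(u,v)\le\rho(u,v)\le2R_{G'}(u,v)\qquad\text{for all }u,v.
\]
In particular, $\rho(e)\le2K/\tau(e)$ for all $e\in E'$.
\end{lemma}

\begin{proof}
The query bound is immediate, and a maximum of metrics is a metric.

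Every $e\in E'$ has $\kappa/\tau(e)\ge4c_0R_{G'}(e)\ln n$. Apply Lemma~\ref{lem:ss} with $F=F_0=G'$ and $\eps=1/2$. W.h.p.\ the edges of $H_i$ that lie in $E'$ already give $L_{H_i}\succeq\frac12L_{G'}$, for every $i$. This proves the upper bound.

For the lower bound, fix $u\ne v$. If $R_G(u,v)=\infty$, then also $R_{H_i}(u,v)=\infty$. Otherwise choose $x$ with $x^\top L_Gx=1$ and $(x_u-x_v)^2=R_G(u,v)$. Since $\mathbf E[L_{H_i}]=L_G$, Markov's inequality gives $x^\top L_{H_i}x\le2$ with probability at least $1/2$. In that case $R_{H_i}(u,v)\ge R_G(u,v)/2$. W.h.p.\ this happens for some $i$.
\end{proof}

\subsection{Approximating cuts with additive error}\label{sec:tradeoff}

Our lower bounds use the following construction, for even $n$. Let $(A,B)$ be a uniformly random partition of $V$ into two halves, and let $Q$ be the union of the cliques on $A$ and on $B$.

\begin{claim}\label{cl:hide}
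Let $F\subseteq A\times B$ be a random set that, conditioned on $(A,B)$, contains each pair with probability at most $\pi$. A fixed BIS query has different answers on $Q$ and on $Q\cup F$ with probability at most $9\pi/4$.
\end{claim}

\begin{proof}
Let the query be $(Z,U)$, with both sets nonempty, and let $m=\max\{|Z|,|U|\}$. It is empty on $Q$ only if one of $Z,U$ lies in $A$ and the other in $B$. This has probability at most $2\cdot2^{-m}$. In that case it contains a pair of $F$ with probability at most $m^2\pi$. Finally, $m^22^{1-m}\le9/4$ for every integer $m\ge1$.
\end{proof}

\begin{lemma}\label{lem:oneround-lb}
For an integer $1\le k<n/2$, distinguishing disconnected graphs from $k$-edge-connected graphs with probability $2/3$ takes $\Omega(n^2/k)$ non-adaptive BIS queries.
\end{lemma}

\begin{proof}
Let $F$ be a uniformly random set of $k$ pairs of $A\times B$. Then $Q$ is disconnected and $Q\cup F$ is $k$-edge-connected. Run the algorithm on both with the same random bits. It is correct on both, and so sees different answers, with probability at least $1/3$. By Claim~\ref{cl:hide} with $\pi=4k/n^2$, this probability is at most $9qk/n^2$ for $q$ queries.
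\end{proof}

\begin{theorem}\label{thm:oneround}
For $1\le\Delta\le n$, there is a non-adaptive algorithm that makes $O(\eps^{-2}n^2\log^6n/\Delta)$ BIS queries and w.h.p.\ returns a reweighted subgraph $H$, with weights $w_H$, such that
\[
(1-\eps)|\partial S|-\Delta\le w_H(\partial S)\le(1+\eps)|\partial S|\qquad\text{for all }S\subseteq V.
\]
For integers $\Delta<n/6$, this guarantee requires $\Omega(n^2/\Delta)$ non-adaptive queries, even for $\eps=1/2$.
\end{theorem}

\begin{proof}
Run Algorithm~\ref{alg:metric} with $K=\max\{512\ln n,\ 256n\ell\ln n/\Delta\}$. In the same round, draw an independent $(4c_0\eps^{-2}K\ln n)$-sample. Let $D=\{e\in E:\rho(e)>2K/\tau(e)\}$, and obtain $H$ by discarding the sampled edges that lie in $D$.

By Lemma~\ref{lem:metric}, $D\subseteq E\setminus E'$, so $|D|\le\Delta$. Every other edge has $R_G(e)\le4K/\tau(e)$. Lemma~\ref{lem:ss} gives $-\eps L_G\preceq L_H-L_{G-D}\preceq\eps L_G$. Evaluating at $\mathbf 1_S$ proves the guarantee. The number of queries is $O(\eps^{-2}nK\log^4n)$.

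For the lower bound, note that $H$ is disconnected if $G$ is, and connected if $G$ is $3\Delta$-edge-connected. Apply Lemma~\ref{lem:oneround-lb}.
\end{proof}

\section{Two-round algorithm for spectral sparsification}\label{sec:tworound}

We now use a second round to remove the additive error. Throughout this section, $K=512\ln n$ and $\kappa=4c_0K\ln n$.

\subsection{Overview of Algorithm \textsc{Sparsify}}

\noindent\textbf{Clusters.} The first round runs Algorithm~\ref{alg:metric} and draws one further $\kappa$-sample $H_0$. For each scale $t$, let $V_t=\{v:\tau(v)\ge t\}$. Choose a maximal subset of $V_t$ with pairwise $\rho$-distances greater than $32/t$, and call its elements \emph{centers}. Assign each vertex of $V_t$ to a center within distance $32/t$. This partitions $V_t$ into the \emph{clusters of scale $t$}, each of $\rho$-diameter at most $64/t$. A cluster is always considered together with its scale.

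\runin{Near and Far Edges.} For a cluster $C$ of scale $t$, let
\[
F_C=\{v:\tau(v)=t\text{ and }\rho(v,u)>2K/t\text{ for all }u\in C\}.
\]
This set is disjoint from $C$. Suppose that the edge $vu$ belongs to $v$, and let $t=\tau(v)$. Then $u\in V_t$, so $u$ lies in a unique cluster $C$ of scale $t$. The edge is \emph{far} if $v\in F_C$, and \emph{near} otherwise. Let $U_v$ be the set of vertices $u$ after $v$ in the order for which $vu$ would be near. The algorithm knows $U_v$ after the first round.

\runin{Budgets.} Let $m_C$ be the number of edges between $C$ and $F_C$. All of them have $\tau(e)=t$, so each appears in $H_0$ with probability $p_t=\min\{1,\kappa/t\}$. If $X_C$ of them appear, we give $C$ the budget $s_C=t+\lceil2X_C/p_t\rceil$.

\begin{algorithm}[!ht]
\caption{\textsc{Sparsify}: Two-round algorithm for spectral sparsification}\label{alg:main}
\begin{algorithmic}[1]
\Statex \textbf{Input:} The vertex set $V$ and an error parameter $\eps$.
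\Statex \textbf{Output:} A reweighted subgraph $H$ of $G$.
\Statex \emph{Round 1}
\State Run Algorithm~\ref{alg:metric} and draw $H_0$. Compute the clusters and all $F_C$, $s_C$ and $U_v$.
\Statex \emph{Round 2}
\For{each vertex $v$}
\State Draw $U_v'\subseteq U_v$ of rate $q_v=\min\{1,5c_0\eps^{-2}K\ln n/\tau(v)\}$.
\State Run $\Recover(\{v\},U_v',O(\eps^{-2}K\ln n))$.\label{line:near}
\EndFor
\For{each cluster $C$}
\State Run $\Recover(C,F_C,s_C)$.\label{line:rec}
\State For each set $Z\subseteq F_C$ queried in line~\ref{line:rec}, run $\Sample(Z,C,1026c_0\eps^{-2}\ln n)$.\label{line:far}
\EndFor
\Statex \emph{Decoding}
\State Add to $H$ the edges found in line~\ref{line:near}, those of $v$ with weight $1/q_v$.
\For{each cluster $C$ and each $v$ in the set $Y_C$ returned in line~\ref{line:rec}}
\State Take the first $Z$ with $Z\cap Y_C=\{v\}$, and let $(p,N)$ be its output in line~\ref{line:far}.
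\State For each $u\in N$ that comes after $v$, add $vu$ to $H$ with weight $1/p$.
\EndFor
\State \Return $H$.
\end{algorithmic}
\end{algorithm}

The sets $Z$ in line~\ref{line:far} are chosen before any second-round answer is seen. So the algorithm has two rounds.

\begin{theorem}\label{thm:main}
Algorithm~\ref{alg:main} makes $O(\eps^{-2}n\log^5n)$ BIS queries in two rounds and runs in polynomial time. W.h.p.\ it returns a reweighted subgraph $H$ with $O(\eps^{-2}n\log^2n)$ edges such that $(1-\eps)L_G\preceq L_H\preceq(1+\eps)L_G$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:main}}

We condition on $\tau$ and on a metric $\rho$ that satisfies Lemma~\ref{lem:metric}. This fixes the clusters and is independent of the choices that form $H_0$. We first show that the budgets are large enough and have a small sum.

\begin{claim}\label{cl:budget}
$\sum_Cm_C\le n\ell$. Moreover, w.h.p.\ $s_C\ge m_C$ for every cluster $C$, and $\sum_Cs_C=O(n\log n)$. The sums are over the clusters of all scales.
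\end{claim}

\begin{proof}
An edge between $C$ and $F_C$ has $\rho(e)>2K/\tau(e)$, so it lies in $E\setminus E'$ by Lemma~\ref{lem:metric}. It is counted only at scale $\tau(e)$, and there by at most two clusters. Hence $\sum_Cm_C\le2|E\setminus E'|\le n\ell$.

Every center of scale $t$ has degree at least $t$, so it is within $R_{G'}$-distance $8/t$ of a point of $P_t$. Two centers close to the same point would have $\rho\le2\cdot16/t$, which is impossible. So there are at most $|P_t|$ clusters of scale $t$.

Fact~\ref{fact:chernoff} with $a=t$ gives $|X_C/p_t-m_C|\le\frac12\max\{m_C,t\}$ w.h.p. It follows that $m_C\le s_C\le3t+3m_C$. Summing,
\[
\sum_Cs_C\le3\sum_tt|P_t|+3\sum_Cm_C\le27n\ell.\qedhere
\]
\end{proof}

Next we bound the resistance of each kind of edge.

\begin{claim}\label{cl:res}
Let the edge $vu$ belong to $v$, let $t=\tau(v)$, and let $C$ be the cluster of scale $t$ containing $u$. If $vu$ is near, then $R_G(v,u)\le5K/t$. If it is far, then $R_G(v,u)\le1026/h$, where $h=|\Gamma(v)\cap C|$.
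\end{claim}

\begin{proof}
If the edge is near, then $\rho(v,u')\le2K/t$ for some $u'\in C$. So
\[
R_G(v,u)\le2\rho(v,u)\le2(2K+64)/t\le5K/t.
\]
Now let the edge be far. Take $x$ with $x^\top L_Gx\le1$, and let $\bar x$ be the average of $x$ over $\Gamma(v)\cap C$. By convexity,
\[
(x_v-\bar x)^2\le\frac1h\sum_{y\in\Gamma(v)\cap C}(x_v-x_y)^2\le\frac1h.
\]
Any two vertices of $C$ are at $R_G$-distance at most $128/t$, so $(\bar x-x_u)^2\le128/t$. Also $h\le d(v)\le4t$. Therefore $(x_v-x_u)^2\le2/h+256/t\le1026/h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition on a first round that satisfies Claim~\ref{cl:budget}.

\emph{Near edges.} Since $d(v)\le4\tau(v)$, the set $U_v'$ w.h.p.\ contains $O(\eps^{-2}K\ln n)$ neighbors of $v$, and line~\ref{line:near} finds them. So the near edges belonging to $v$ are sampled independently with probability $q_v$.

\emph{Far edges.} We have $|\Gamma(C)\cap F_C|\le m_C\le s_C$. By Lemma~\ref{lem:prim}, w.h.p.\ $Y_C=\Gamma(C)\cap F_C$, and every $v\in Y_C$ has a queried set $Z$ with $Z\cap Y_C=\{v\}$. The other vertices of this $Z$ have no neighbors in $C$, so
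\[
\Gamma(Z)\cap C=\Gamma(v)\cap C.
\]
The call $\Sample(Z,C,\cdot)$ therefore returns a subset of $\Gamma(v)\cap C$ of known rate $p\ge\min\{1,1026c_0\eps^{-2}\ln n/h\}$, where $h=|\Gamma(v)\cap C|$. Different pairs $(v,C)$ use different calls of \Sample, and the choice of call depends only on the random bits of line~\ref{line:rec}.

\emph{Approximation.} Condition also on the sets $Z$ and on the estimates made inside \Sample. Every edge of $G$ is now considered exactly once, by the endpoint it belongs to. It is kept independently of all other edges and weighted by the inverse of its probability. By Claim~\ref{cl:res}, that probability is at least $\min\{1,c_0\eps^{-2}R_G(e)\ln n\}$. Lemma~\ref{lem:ss} with $F=F_0=G$ gives the spectral guarantee. The graph $H$ has $O(\eps^{-2}n\log^2n)$ near edges and at most $n\ell$ far edges.

\emph{Cost.} The first round makes $O(nK\log^4n)=O(n\log^5n)$ queries. Line~\ref{line:near} makes $O(\eps^{-2}n\log^3n)$ in total. Line~\ref{line:rec} queries $O(\sum_Cs_C\log n)=O(n\log^2n)$ sets $Z$, and line~\ref{line:far} spends $O(\eps^{-2}\log^3n)$ queries on each. All computations, including that of $\rho$, take polynomial time.
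\end{proof}

\section{Exact Minimum Cut}\label{sec:mincut}

In this section we separate BIS from OR queries. The upper bounds use the \emph{2-out contraction} of Ghaffari, Nowicki and Thorup \cite{GNT}. Every vertex picks two incident edges, uniformly and independently, and $V$ is partitioned into the components of the picked edges. We call an edge or pair \emph{crossing} if its endpoints are in different parts.

\begin{lemma}[Chen and Chen \cite{CC}]\label{lem:cc}
For every simple graph, the expected number of crossing edges in a 2-out contraction is $O(n)$.
\end{lemma}

\begin{theorem}\label{thm:mincut}
Consider the problem of computing the edge connectivity $\lambda$ of a simple graph, given its minimum degree $\delta$.
\begin{enumerate}
\item It can be solved w.h.p.\ with $\tO(n)$ OR queries in two rounds, with $\tO(n)$ BIS queries in three rounds, or with $\tO(n^{4/3})$ BIS queries in two rounds.
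\item Every two-round BIS algorithm that succeeds with probability $2/3$ makes $\Omega(n^{4/3})$ queries.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of the lower bound]
Let $A,B,Q$ be as in Section~\ref{sec:tradeoff}, and let $p=n^{-1/3}$. Choose $u\in A$ and $v\in B$ uniformly. Form $G_0$ from $Q$ by joining $u$ to each vertex of $B\setminus\{v\}$, and $v$ to each vertex of $A\setminus\{u\}$, independently with probability $p$. Let $G_1=G_0+uv$.

With probability $1-o(1)$, there are $O(n^{2/3})$ edges between $A$ and $B$. Then both graphs have $\delta=n/2-1$, and $(A,B)$ is their minimum cut, so $\lambda(G_1)=\lambda(G_0)+1$. Run a $q$-query algorithm on both graphs with the same random bits. It must see different answers with probability at least $1/3-o(1)$. We bound this probability for each fixed choice of the bits.

Given $(A,B)$, a pair of $A\times B$ is an edge of $G_1$ with probability at most $4p/n+4/n^2\le8p/n$. Note that $Q\subseteq G_0\subseteq G_1$. By Claim~\ref{cl:hide}, except with probability $18qp/n$, all first-round answers on $G_0$ and $G_1$ equal those on $Q$.

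Let $\mathcal Q$ be the set of at most $q$ second-round queries asked after the answers on $Q$. It depends only on $(A,B)$. A query of $\mathcal Q$ can distinguish $G_0$ from $G_1$ only if, up to swapping its sides, it is $(Z,U)$ with $Z\subseteq A$ and $U\subseteq B$. It must also contain $u$ and $v$ and no edge of $G_0$. Given $(A,B)$, this has probability
\[
\frac{2|Z|}{n}(1-p)^{|Z|-1}\cdot\frac{2|U|}{n}(1-p)^{|U|-1}\le\frac{4}{p^2n^2},
\]
because $mp(1-p)^{m-1}\le1$ for every integer $m\ge1$. So the two runs differ with probability at most $18qp/n+4q/(pn)^2=22qn^{-4/3}$.
\end{proof}

\begin{proof}[Proof of the upper bounds]
We may assume $\delta\ge1$. A uniform neighbor of a vertex is obtained non-adaptively by running \Sample\ with $\kappa=O(\log n)$ and choosing a uniform element of the result. In the first round we thus perform $O(\log n)$ independent 2-out contractions, called \emph{trials}, using $\tO(n)$ queries.

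Suppose $\lambda<\delta$, and fix a minimum cut. We recall the argument of \cite{GNT} that it survives a trial with constant probability. Both sides have at least two vertices. So each vertex $y$ has $c_y\le d(y)/2$ edges in the cut, since otherwise moving $y$ would give a smaller cut. Using $1-x\ge4^{-x}$ on $[0,1/2]$, the probability that no cut edge is picked is
\[
\prod_y\big(1-c_y/d(y)\big)^2\ge4^{-2\sum_yc_y/d(y)}\ge4^{-4\lambda/\delta}\ge4^{-4}.
\]
By Lemma~\ref{lem:cc} and Markov's inequality, there is a constant $c_1$ such that w.h.p.\ some trial preserves the cut and has at most $c_1n$ crossing edges.

For each trial, we will either discard it or compute a superset of its crossing edges. If the trial has at most $c_1n$ crossing edges, we will w.h.p.\ keep it and find them exactly. We then compute a minimum cut of each contracted multigraph, taking $\infty$ if it has one vertex. Each such value is at least $\lambda$. So the minimum of these values and $\delta$ equals $\lambda$ w.h.p. It remains to find the crossing edges. Let $b_y$ be the number of crossing edges at $y$.

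\emph{OR queries, two rounds.} Apply the procedure \Recover\ to the set of all crossing pairs, with $s=\lceil c_1n\rceil$. Each test is one OR query.

\emph{BIS queries, three rounds.} In round 2, run \Estimate\ for each vertex against the complement of its part, and discard the trial if the estimates sum to more than $2c_1n$. In round 3, run \Recover\ for each vertex with a nonzero estimate, with $s$ equal to four times that estimate.

\emph{BIS queries, two rounds.} Let $a=n^{2/3}$. In the first round, also query each pair of vertices independently with probability $p=\Theta(\log n/a)$. Let $X_y$ be the number of crossing edges at $y$ found in this way. Call $y$ \emph{heavy} if $X_y/p\ge2a$, and \emph{light} otherwise. By Fact~\ref{fact:chernoff}, w.h.p.\ light vertices have $b_y\le4a$, and heavy vertices have $b_y\le2X_y/p\le3b_y$. Discard the trial if the numbers $2X_y/p$ of the heavy vertices sum to more than $6c_1n$. Otherwise recover the crossing edges at each heavy $y$ with $s=\lceil2X_y/p\rceil$.

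For the light vertices, make $O(a^2\log n)$ independent queries of the following form. Color each part red or blue at random. Let $Z$ and $U$ be subsets of rate $1/(32a)$ of the light red and the light blue vertices respectively. Keep the crossing pairs of light vertices that lie in no empty query. A crossing non-edge $xy$ between light vertices has $x\in Z$ and $y\in U$ with probability $\Omega(a^{-2})$. Given this, if the trial has at most $c_1n$ crossing edges, the expected number of edges between $Z$ and $U$ is at most
\[
2\cdot\frac{4a}{32a}+\frac{c_1n}{(32a)^2}\le\frac12.
\]
So w.h.p.\ every such non-edge lies in an empty query. The total number of queries is $\tO(n^2/a+a^2)=\tO(n^{4/3})$.
\end{proof}

\section{Conclusion and Open Questions}\label{sec:conclusion}

With near-linearly many BIS queries, one round approximates all cuts up to additive error $n$, two rounds give a spectral sparsifier, and three rounds give the exact edge connectivity when the minimum degree is known. The last two tasks cannot be done in fewer rounds. Several questions remain. Does Theorem~\ref{thm:core} hold with constant $K$ and $O(n/K)$ deleted edges, in analogy with \cite{CC}? What is the right power of $\log n$ in Theorem~\ref{thm:main}? Finally, our separation is by one round. Is there a natural graph problem that takes $O(1)$ rounds of $\tO(n)$ OR queries but an unbounded number of rounds of $\tO(n)$ BIS queries?

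\end{document}
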